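\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\HH{\mathcal{H}^{N-1}}

\keywords{Maz'ya's inequality, best constants, arbitrary domains, nonlinear
boundary conditions, Lane--Emden equation, isoperimetric inequality, stability}

\begin{document}
\title[The sharp Maz'ya inequality]{The sharp form of Maz'ya's inequality
with independent exponents on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz'ya's inequality bounds the $L^q$-norm of a function on an arbitrary open
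set of finite measure by the $L^p$-norm of its gradient and the $L^r$-norm of
its boundary values. We find the optimal bound, as a function of these two
norms and of the measure of the set, for $1<p<\infty$ and all admissible
exponents with $r\geq\min\{q,2-1/p\}$. It is attained on a ball by a radial
solution of the Lane--Emden equation. The same is true when the $r$-th power
is replaced by a general convex function of it. For subcritical $q$ we
determine all extremals and prove a stability estimate of optimal order. Some
restriction on $r$ is unavoidable, since for $r=1$ the comparison holds only
when $q=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sobolev inequalities are the starting point of most a priori estimates for
elliptic and parabolic boundary value problems. In their usual form they
depend on the regularity of the domain, and a single cusp can destroy them.
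Maz'ya \cite{M60} discovered that this dependence disappears once a boundary
integral is added to the right-hand side. Let $\Omega\subset\RR^N$, $N\geq2$,
be an open set of finite measure, and let $1<p<\infty$ and $1\leq q,r<\infty$.
Then
\begin{equation}\label{mazya}
\|u\|_{L^q(\Omega)}\leq C\left(\|\nabla u\|_{L^p(\Omega)}
+\|u\|_{L^r(\partial\Omega)}\right),
\end{equation}
with $C$ depending only on $N,p,q,r$ and $|\Omega|$, provided that
\begin{equation}\label{range}
(N-p)q\leq Np\qquad\text{and}\qquad (N-1)q\leq Nr
\end{equation}
(see \cite{Maz} and also \cite{CM1,CM2}). Here $\partial\Omega$ carries the
Hausdorff measure $\HH$. We call exponents satisfying \eqref{range}
\emph{admissible}, and we call $q$ \emph{subcritical} if $(N-p)q<Np$.
Inequality \eqref{mazya} underlies the theory of Robin problems on non-smooth
domains \cite{D00}.

This paper is concerned with the sharp form of \eqref{mazya}. Given
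$|\Omega|$ and bounds for the two norms on the right, how large can the
left-hand side be, and for which $\Omega$ and $u$ is it largest? In the limit
case $p=r=1$, $q=N/(N-1)$, this is the isoperimetric problem \cite{M60}. In
general, a positive extremal should solve
\begin{equation}\label{EL}
-\Delta_pu=\lambda u^{q-1}\ \text{ in }\Omega,\qquad
|\nabla u|^{p-2}\partial_\nu u+\beta u^{r-1}=0\ \text{ on }\partial\Omega,
\end{equation}
and the natural candidate is a radial solution on a ball. Schwarz
symmetrization does not decide the matter, because it can increase
$\|\nabla u\|_{L^p(\Omega)}$ when $u$ is not constant on the boundary.

The question has been studied in three special situations. The first is
$r=p$, where the boundary condition in \eqref{EL} is the homogeneous Robin
condition. For $p=q=r=2$ the optimality of the ball is the Faber--Krahn
inequality of Bossel \cite{Bo} and Daners \cite{D06}; for $p=q=r$ we refer to
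\cite{BD,DF,BGT}. Bucur and Giacomini \cite{BG} used free discontinuity
problems to treat $p=r=2$ and $1\leq q\leq2$, as well as a volume-penalized
version for $2<q<2N/(N-1)$. Stability estimates for $p=r=2$ and $q\leq2$ were
proved in \cite{BFNT,BGN,NTV}. The second situation is the scale invariant
one, $q=Np/(N-p)$ and $r=(N-1)p/(N-p)$, which goes back to a question of
Brezis and Lieb \cite{BL}. It was solved by Maggi and Villani \cite{MV1} by
mass transportation; see \cite{MV2} for variants within reach of that method
and \cite{MNT} for rigidity. The third is $r=1$, $p=2$, which arises in
optimal insulation. There the radial solution on the ball is optimal for
$q=1$ \cite{DNST}, whereas for $q=2$ symmetry can break \cite{BBN}.

Apart from such special relations between the exponents, the sharp form of
\eqref{mazya} does not appear to be known when $r\neq p$. By \eqref{range},
every $q>Np/(N-1)$ forces $r>p$. For the Dirichlet integral in $\RR^3$, for
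instance, the whole interval $3<q<6$ lies between the range of Robin type
results and the theorem of Maggi and Villani. Boundary terms which do not have
the homogeneity of the Dirichlet integral also occur in applications, a
standard example being heat loss by radiation.

We solve the problem for independent exponents, outside a corner of
\eqref{range} near $r=1$ in which the expected answer is in general false.
Let $U$ be the radial solution of $-\Delta_pU=U^{q-1}$ with $U(0)=1$. A
\emph{profile} on a ball $B$ centered at the origin is a function
$v(x)=aU(k|x|)$, $a,k>0$, which is positive on $\overline B$. With
$p'=p/(p-1)$, put
\begin{equation}\label{r0}
r_0:=\max\left\{\frac{(N-1)q}{N},\ 1+\frac{(N-1)(q-1)}{N+p'}\right\}.
\end{equation}
Both entries are at most $q$. The first is the larger one exactly when it is
at least $2-1/p$; otherwise both are below $2-1/p$. Hence \emph{all admissible
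exponents with $r\geq\min\{q,2-1/p\}$ satisfy $r\geq r_0$}. In particular,
this covers all admissible exponents with $r\geq p$ or $r\geq2$.

In the next two statements, which are the power case of our results, boundary
values are understood as in Definition \ref{def-trace}. This includes
functions which are continuous on $\overline\Omega$, and Sobolev functions on
Lipschitz domains.

\begin{theorem*}[A]
Let $(N-p)q\leq Np$ and $r\geq r_0$. Let $\Omega$ be any nonempty open set of
finite measure and $B$ the centered ball with $|B|=|\Omega|$. For all
$K_1,K_2>0$ there is a unique profile $v$ on $B$ with
$\|\nabla v\|_{L^p(B)}=K_1$ and $\|v\|_{L^r(\partial B)}=K_2$, and
\[
\|\nabla u\|_{L^p(\Omega)}\leq K_1,\quad\|u\|_{L^r(\partial\Omega)}\leq K_2
\qquad\Longrightarrow\qquad\|u\|_{L^q(\Omega)}\leq\|v\|_{L^q(B)}.
\]
If $q$ is subcritical and equality holds on the right, then, up to null sets,
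$\Omega$ is a ball and $|u|$ is a translate of $v$.
\end{theorem*}

In particular, balls have the largest best constant in \eqref{mazya} among
sets of given measure. To quantify their optimality, we set, for $\beta>0$,
\begin{equation}\label{Lambda}
\Lambda_\beta(\Omega):=\inf_{u\neq0}
\frac{\|\nabla u\|^p_{L^p(\Omega)}+\beta\|u\|^p_{L^r(\partial\Omega)}}
{\|u\|^p_{L^q(\Omega)}},\qquad
\mathcal A(\Omega):=\inf_{x\in\RR^N}\frac{|\Omega\triangle(x+B)|}{|\Omega|}.
\end{equation}

\begin{theorem*}[B]
Under the assumptions of Theorem (A), $\Lambda_\beta(\Omega)\geq
\Lambda_\beta(B)$. If $q$ is subcritical, then
\[
\Lambda_\beta(\Omega)\geq\Lambda_\beta(B)+c\,\mathcal A(\Omega)^2,\qquad
c=c(N,p,q,r,\beta,|\Omega|)>0,
\]
and the exponent $2$ cannot be lowered.
\end{theorem*}

A condition on $r$ beyond \eqref{range} is needed. For every subcritical
$q>1$, the conclusion of Theorem (A) fails when $r$ is close to $1$
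(Proposition \ref{fail}). Thus at $r=1$ our hypothesis, which then reads
$q=1$, is necessary and sufficient. We do not locate the exact transition
inside the corner $r<\min\{q,2-1/p\}$.

The proof uses neither the existence of an optimal domain nor an equation for
$u$. The profiles form a field of extremals and define a function $\Psi$ of
the radius, the gradient energy and the boundary energy. Fields in which an
integral constraint is a state variable were used by Bliss \cite{Bl} and
Talenti \cite{Ta} for the radial Sobolev inequality. We evaluate $\Psi$ along
the superlevel sets of $u$, splitting the perimeter of each of them into an
interior and a boundary part as in \cite{M60,Bo,D06,ANT}. The main point is
that $\Psi$ grows at least as fast as $\int|u|^q$ when the level is lowered.
The difference of the two rates is bounded below by an excess function of
Weierstrass type, which is nonnegative because the Lane--Emden orbit in the
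phase plane stays above its initial tangent.

Section \ref{prelim} collects what we need about level sets and profiles. In
Section \ref{comp} we prove the monotonicity formula and the comparison
theorem for a general boundary law, and we analyze the case of equality.
Section \ref{best} deals with stability, best constants and the restrictions
on the exponents. We close with a summary in Section \ref{sum}. The phase
plane analysis is carried out in the Appendix.

\section{Preliminaries}\label{prelim}

Throughout, $N\geq2$, $1<p<\infty$, $1\leq q<\infty$ and $(N-p)q\leq Np$. We
write $\omega$ for the measure of the unit ball and $\alpha:=N\omega$. The set
$\Omega\subset\RR^N$ is open, $|\Omega|=\omega R^N$ with $0<R<\infty$, and
$B:=\{|x|<R\}$. A \emph{boundary law} is a function
$\Theta\in C^1([0,\infty))$ with $\Theta(0)=0$, $\Theta'>0$ on $(0,\infty)$
and $\Theta(t)\to\infty$ as $t\to\infty$.

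\subsection{Level sets and boundary values}

We denote by $P(E;\Omega)$ the perimeter of a measurable set $E$ in $\Omega$,
and $P(E):=P(E;\RR^N)$. The essential boundary $\partial^eE$ is the set of
points at which $E$ has neither density $0$ nor density $1$. Our references
for these notions are \cite{AFP,Fe}.

\begin{definition}\label{def-trace}
For $u\in W^{1,1}_{\rm loc}(\Omega)$ and $t\geq0$, let
$E_t:=\{x\in\Omega:|u(x)|>t\}$. The \emph{upper trace} of $u$ is the Borel
function
\[
\overline u(x):=\inf\{t>0:\ E_t\text{ has density }0\text{ at }x\}
\in[0,\infty],\qquad x\in\partial\Omega.
\]
We put $\|u\|_{L^r(\partial\Omega)}:=\|\overline u\|_{L^r(\partial\Omega,\HH)}$.
We let $\mathcal W_\Theta(\Omega)$ be the set of all such $u$ with
$|\nabla u|\in L^p(\Omega)$ and
$\int_{\partial\Omega}\Theta(\overline u)\,d\HH<\infty$.
\end{definition}

The first infimum in \eqref{Lambda} is taken over this class, with
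$\Theta(t)=t^r$.

\begin{example}
If $u$ is continuous on $\overline\Omega$, then $\overline u\leq|u|$ on
$\partial\Omega$. If $\Omega$ is bounded and Lipschitz and
$u\in W^{1,1}(\Omega)$, then $\overline u$ agrees $\HH$-a.e.\ with the modulus
of the usual trace.
\end{example}

\begin{lemma}\label{levels}
Let $u\in\mathcal W_\Theta(\Omega)$ and
$h(t):=\alpha^{-1}\HH(\{\overline u\geq t\})$. Then
$t\mapsto\int_{E_t}|\nabla u|^pdx$ is absolutely continuous on $[0,\infty)$,
\begin{equation}\label{coarea}
\int_{E_t}|\nabla u|\,dx=\int_t^\infty P(E_y;\Omega)\,dy,\qquad
\int_{\partial\Omega}\Theta(\overline u)\,d\HH
=\alpha\int_0^\infty\Theta'(y)h(y)\,dy,
\end{equation}
and
\begin{equation}\label{split}
P(E_t)\leq P(E_t;\Omega)+\alpha h(t)<\infty\qquad\text{for a.e. }t>0.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{coarea} are the coarea formula for $(|u|-t)_+$ and the
layer cake formula. The first one shows that $\nabla u=0$ a.e.\ on the
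preimage under $|u|$ of any Borel null set, and this gives the absolute
continuity. It also shows that $P(E_t;\Omega)<\infty$ for a.e.\ $t$, in which
case $P(E_t;\Omega)=\HH(\partial^eE_t\cap\Omega)$. Every other point of
$\partial^eE_t$ lies on $\partial\Omega$ and satisfies $\overline u\geq t$.
Hence $\HH(\partial^eE_t)\leq P(E_t;\Omega)+\alpha h(t)<\infty$. By Federer's
criterion \cite[4.5.11]{Fe}, a set whose essential boundary has finite
$\HH$-measure has finite perimeter, equal to that measure. This proves
\eqref{split}.
\end{proof}

By the isoperimetric inequality, the deficit
\begin{equation}\label{deficit}
d(t):=\alpha^{-1}P(E_t)-\left(|E_t|/\omega\right)^{(N-1)/N}
\end{equation}
is nonnegative. The theorem of Fusco, Maggi and Pratelli \cite{FMP} states
that, more precisely,
\begin{equation}\label{FMP}
|E_t|^{(N-1)/N}\mathcal A(E_t)^2\leq C(N)\,d(t)\qquad\text{if }|E_t|>0.
\end{equation}

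\subsection{The Lane--Emden function}

Let $U$ be the solution of
\begin{equation}\label{LE}
-\left(\xi^{N-1}|U'|^{p-2}U'\right)'=\xi^{N-1}U^{q-1},\qquad U(0)=1,\quad U'(0)=0,
\end{equation}
on the maximal interval $[0,\xi_0)$ on which it is positive. It is smooth on
$(0,\xi_0)$, where $U'<0$. On this interval we define
\[
X:=\frac{\xi|U'|}{U},\qquad Y:=\frac{\xi U^{q-1}}{|U'|^{p-1}},\qquad
g(\xi):=\frac{\xi^{p-N}}{U(\xi)^p}\int_0^\xi|U'(s)|^ps^{N-1}ds,
\]
and
\[
Z:=Y+\kappa X-N,\qquad\text{where }\ \kappa:=\frac{N(q-1)}{N+p'}.
\]
The following properties are proved in the Appendix.

\begin{lemma}\label{ode}
\begin{enumerate}
\item[(a)] We have $\kappa p'\leq q$ and $Z\geq0$. If $q>1$ is subcritical,
then $Z>0$. If $q=1$, then $Y\equiv N$.
\item[(b)] We have $X(0+)=0$ and $X'>0$. If $q$ is subcritical, then
$\xi_0<\infty$ and $X\to\infty$ as $\xi\to\xi_0$; if moreover $q>1$, then
$Y\to0$.
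\item[(c)] The function $g$ is an increasing diffeomorphism of $(0,\xi_0)$
onto $(0,\infty)$.
\end{enumerate}
\end{lemma}

\subsection{The field of profiles}

Let $\rho,a,k>0$ with $\xi:=k\rho<\xi_0$, and let $v(s):=aU(ks)$. We attach
to these data the numbers
\begin{equation}\label{GSM}
G:=\int_0^\rho|v'|^ps^{N-1}ds,\qquad S:=\rho^{N-1}\Theta(v(\rho)),\qquad
M:=\int_0^\rho v^qs^{N-1}ds,
\end{equation}
together with
\[
b:=v(\rho),\qquad\sigma:=|v'(\rho)|^{p-1},\qquad\lambda:=a^{p-q}k^p.
\]
Then $-\Delta_pv=\lambda v^{q-1}$ and, with $X,Y$ evaluated at $\xi$,
\begin{equation}\label{XY}
\rho\,\sigma^{p'}=\sigma bX,\qquad\rho\,\lambda b^q=\sigma bY.
\end{equation}

\begin{proposition}\label{field}
The map $(\rho,a,k)\mapsto(\rho,G,S)$ is a $C^1$-diffeomorphism onto
$(0,\infty)^3$. The positive $C^1$-function $\Psi$ defined by
$M=\Psi(\rho,G,S)$ satisfies
\begin{equation}\label{dPsi}
\frac\lambda q\Psi_G=\frac1p,\qquad
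\frac\lambda q\Psi_S=\frac{\sigma}{\Theta'(b)},\qquad
\frac\lambda q\Psi_\rho=\rho^{N-2}\sigma b\left(\frac Yq+\frac X{p'}
-(N-1)\frac{\Theta(b)}{b\,\Theta'(b)}\right).
\end{equation}
\end{proposition}

\begin{proof}
In the coordinates $(\rho,b,\xi)\in(0,\infty)^2\times(0,\xi_0)$ we have
$S=\rho^{N-1}\Theta(b)$ and $G=\rho^{N-p}b^pg(\xi)$. Hence the first assertion
follows from Lemma \ref{ode}(c).

Let $\partial$ stand for $\partial/\partial a$ or $\partial/\partial k$, at
fixed $\rho$. The function $\varphi:=\partial v$ is Lipschitz on $[0,\rho]$,
because $(p-1)\xi U''=(Y-N+1)U'$ and $Y(0+)=N$. Testing the equation for $v$
with $\varphi$ gives
\begin{equation}\label{test}
\int_0^\rho|v'|^{p-2}v'\varphi's^{N-1}ds+\rho^{N-1}\sigma\varphi(\rho)
=\lambda\int_0^\rho v^{q-1}\varphi\,s^{N-1}ds,
\end{equation}
that is, $\frac1p\partial G+\frac{\sigma}{\Theta'(b)}\partial S
=\frac\lambda q\partial M$. This yields the first two formulas. At fixed $a$
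and $k$ we have
\begin{equation}\label{drho}
\frac{\partial G}{\partial\rho}=\rho^{N-1}\sigma^{p'},\qquad
\frac{\partial S}{\partial\rho}=(N-1)\rho^{N-2}\Theta(b)
-\rho^{N-1}\Theta'(b)\sigma^{p'-1},\qquad
\frac{\partial M}{\partial\rho}=\rho^{N-1}b^q.
\end{equation}
The chain rule now gives
\[
\frac\lambda q\Psi_\rho=\rho^{N-1}\left(\frac{\lambda b^q}q
+\frac{\sigma^{p'}}{p'}\right)-(N-1)\rho^{N-2}\sigma\frac{\Theta(b)}{\Theta'(b)},
\]
which is the third formula, by \eqref{XY}.
\end{proof}

From now on we regard $a,k,b,\xi,\sigma,\lambda,X,Y$ as $C^1$-functions of
$(\rho,G,S)\in(0,\infty)^3$.

\section{Comparison and rigidity}\label{comp}

Our hypothesis on the boundary law is the following, with $r_0$ as in
\eqref{r0}.
\begin{enumerate}
\item[\textbf{(H)}] The function $t\mapsto t^{1-r_0}\Theta'(t)$ is
nondecreasing on $(0,\infty)$.
\end{enumerate}
In other words, $\Theta(t)$ is a convex function of $t^{r_0}$. This holds for
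$\Theta(t)=t^r$ exactly when $r\geq r_0$, and it is preserved under sums.
Theorem (A) is therefore contained in the next statement.

\begin{theorem}\label{main}
Assume (H). Let $G_1,S_1>0$, and let $u\in\mathcal W_\Theta(\Omega)$ satisfy
\begin{equation}\label{constraints}
\int_\Omega|\nabla u|^pdx\leq\alpha G_1,\qquad
\int_{\partial\Omega}\Theta(\overline u)\,d\HH\leq\alpha S_1.
\end{equation}
Let $v$ be the unique profile on $B$ for which both relations in
\eqref{constraints} are equalities. Then
\begin{equation}\label{sharp}
\int_\Omega|u|^qdx\leq\int_Bv^qdx=\alpha\Psi(R,G_1,S_1).
\end{equation}
If $q$ is subcritical and equality holds, then there is $x_0\in\RR^N$ such
that $|\Omega\triangle(x_0+B)|=0$ and $|u(x)|=v(|x-x_0|)$ a.e.\ in $\Omega$.
\end{theorem}

The existence and uniqueness of $v$ are part of Proposition \ref{field}. The
rest of the proof occupies this section, in which (H) and
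\eqref{constraints} are in force.

\subsection{The excess function}

For $\xi\in(0,\xi_0)$, $b>0$ and $0\leq t\leq b$, let
\begin{equation}\label{W}
W:=\frac Yq\left(1-\frac{t^q}{b^q}\right)
+\frac X{p'}\left(1-\frac{\Theta'(t)^{p'}}{\Theta'(b)^{p'}}\right)
-(N-1)\frac{\Theta(b)-\Theta(t)}{b\,\Theta'(b)}.
\end{equation}

\begin{lemma}\label{excess}
There is a continuous function $w\geq0$ on $(0,\xi_0)$, strictly positive if
$q$ is subcritical, such that
\[
W\geq\left(1-(t/b)^{r_0}\right)w(\xi).
\]
In particular, $\Psi_\rho\geq0$.
\end{lemma}

\begin{proof}
Put $\theta:=t/b$. By continuity we may assume $\theta>0$. By (H),
$\Theta'(yb)\leq y^{r_0-1}\Theta'(b)$ for $0<y\leq1$. We use this at
$y=\theta$, and we also integrate it over $(\theta,1)$, to get
\[
W\geq\frac Yq(1-\theta^q)+\frac X{p'}\left(1-\theta^{(r_0-1)p'}\right)
-\frac{N-1}{r_0}(1-\theta^{r_0}).
\]
For $m\geq0$ one has $1-\theta^m\geq\min\{1,m/r_0\}(1-\theta^{r_0})$; when
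$m\leq r_0$ this follows from the concavity of $x\mapsto x^{m/r_0}$. Since
$q\geq r_0$, the asserted bound holds with
\[
w:=\frac Yq+X\min\left\{\frac1{p'},\frac{r_0-1}{r_0}\right\}-\frac{N-1}{r_0}.
\]
Let $\mu:=(N-1)/(Nr_0)$. The first entry in \eqref{r0} gives $1/q\geq\mu$, and
so $1/p'\geq\kappa/q\geq\kappa\mu$ by Lemma \ref{ode}(a). The second entry
gives $(r_0-1)/r_0\geq\kappa\mu$. Therefore
\[
w\geq\mu(Y+\kappa X-N)=\mu Z.
\]
By Lemma \ref{ode}(a) this is nonnegative, and positive for subcritical
$q>1$. If $q=1$, then $r_0=1$, $Y=N$ and $w=1$. Finally, the bracket in the
last formula of \eqref{dPsi} is at least the value of $W$ at $t=0$.
\end{proof}

\subsection{A monotonicity formula}

The distribution function of $|u|$ may have jumps and intervals of constancy.
We therefore work on its completed graph
\[
\left\{(\rho,t)\in[0,R]\times[0,\infty):\
|E_t|\leq\omega\rho^N\leq|\{x\in\Omega:|u(x)|\geq t\}|\right\}.
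\]
For each $\tau\leq R$ this set contains exactly one point
$(\rho(\tau),t(\tau))$ with $\rho-t=\tau$. The functions $\rho$ and $-t$ are
nondecreasing and $1$-Lipschitz, and $\rho(R)=R$, $t(R)=0$. We have $\rho>0$
precisely on
\[
J:=(\tau_0,R],\qquad\tau_0:=-\|u\|_{L^\infty(\Omega)}\in[-\infty,0],
\]
and $\rho\to0$ as $\tau\downarrow\tau_0$. For $\tau\in J$ we set
\begin{align*}
G(\tau)&:=G_1-\frac1\alpha\int_{\Omega\setminus E_{t(\tau)}}|\nabla u|^pdx,&
T(\tau)&:=S_1-\int_0^{t(\tau)}\Theta'(y)h(y)\,dy,\\
I(\tau)&:=\frac1\alpha\int_{E_{t(\tau)}}|\nabla u|\,dx,&
S(\tau)&:=T(\tau)+\rho(\tau)^{N-1}\Theta(t(\tau)),
\end{align*}
and
\[
M(\tau):=\int_{\tau_0}^\tau t^q\rho^{N-1}\rho'\,d\tilde\tau\in[0,\infty].
\]
By \eqref{constraints} and \eqref{coarea}, $G$ and $T$ are nonnegative and
nondecreasing. The functions $G,T,I,S$ are locally absolutely continuous, by
Lemma \ref{levels} and because $t$ is monotone and Lipschitz. The measure
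$\alpha\rho^{N-1}\rho'd\tau$ gives mass $|E_y|$ to the set $\{t>y\}$, so that
\begin{equation}\label{end}
G(R)=G_1,\qquad S(R)=S_1,\qquad\alpha M(R)=\int_\Omega|u|^qdx.
\end{equation}
Note that $S>0$ on $J$; this is clear where $t>0$, and $S=S_1$ where $t=0$.
Thus on the interval
\[
J_+:=\{\tau\in J:G(\tau)>0\}=(\tau_1,R]
\]
the curve $(\rho,G,S)$ stays in $(0,\infty)^3$, and we may evaluate
$\Psi,b,\xi,\sigma,\lambda,X,Y$ along it. Since
$\rho^{N-1}\Theta(b)=T+\rho^{N-1}\Theta(t)$, we have
\begin{equation}\label{tb}
t\leq b,\qquad\text{with equality if and only if }T=0.
\end{equation}
Hence $W$ is defined along the curve as well.

\begin{lemma}\label{mono}
Let $\widehat\sigma:=\sigma\,\Theta'(t)/\Theta'(b)$. Almost everywhere in $J_+$,
\begin{equation}\label{monoform}
\frac\lambda q\left(\frac{d}{d\tau}\Psi(\rho,G,S)-t^q\rho^{N-1}\rho'\right)
\geq\widehat\sigma\,d(t)\,|t'|+\rho^{N-2}\sigma b\,W\rho'\geq0.
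\end{equation}
\end{lemma}

\begin{proof}
Products containing the factor $|t'|$ are understood to be zero where $t'=0$.
Recall that $t'=0$ a.e.\ on the preimage under $t$ of a null set, so that null
sets of levels can be ignored in such products.

\emph{Step 1} (The isoperimetric inequality). By \eqref{coarea} and the chain
rule,
\[
T'=\Theta'(t)h(t)|t'|,\qquad I'=\alpha^{-1}P(E_t;\Omega)|t'|.
\]
Except at countably many levels, $|E_t|=\omega\rho^N$. Hence \eqref{split} and
\eqref{deficit} give
\begin{equation}\label{iso}
\left(\rho^{N-1}+d(t)\right)|t'|\leq I'+h(t)|t'|.
\end{equation}
Since $S'=\Theta'(t)\left(h(t)-\rho^{N-1}\right)|t'|
+(N-1)\rho^{N-2}\Theta(t)\rho'$, it follows that
\begin{equation}\label{Sprime}
\frac{\sigma}{\Theta'(b)}S'\geq\widehat\sigma\,d(t)|t'|-\widehat\sigma I'
+(N-1)\rho^{N-2}\sigma\frac{\Theta(t)}{\Theta'(b)}\rho'.
\end{equation}

\emph{Step 2} (The gradient term). For $\tau<\tilde\tau$ in $J$, the set
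$\{t(\tilde\tau)<|u|<t(\tau)\}$ has measure at most
$\omega(\rho(\tilde\tau)^N-\rho(\tau)^N)$, and $\nabla u=0$ a.e.\ on
$\{|u|=t(\tau)\}$. H\"older's inequality yields
\[
I(\tilde\tau)-I(\tau)\leq\left(G(\tilde\tau)-G(\tau)\right)^{1/p}
\left(\frac{\rho(\tilde\tau)^N-\rho(\tau)^N}{N}\right)^{1/p'}.
\]
We divide by $\tilde\tau-\tau$, let $\tilde\tau\downarrow\tau$ and apply
Young's inequality. This gives
\begin{equation}\label{young}
\widehat\sigma I'\leq\widehat\sigma\,(G')^{1/p}\left(\rho^{N-1}\rho'\right)^{1/p'}
\leq\frac{G'}p+\frac{\widehat\sigma^{p'}}{p'}\rho^{N-1}\rho'.
\end{equation}

\emph{Step 3} (Conclusion). By \eqref{dPsi}, \eqref{Sprime} and
\eqref{young}, the left-hand side of \eqref{monoform} is at least
\[
\widehat\sigma\,d(t)|t'|+\left(\frac\lambda q\Psi_\rho
-\rho^{N-1}\frac{\lambda t^q}q-\rho^{N-1}\frac{\widehat\sigma^{p'}}{p'}
+(N-1)\rho^{N-2}\sigma\frac{\Theta(t)}{\Theta'(b)}\right)\rho'.
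\]
By \eqref{XY} and \eqref{dPsi}, the expression in parentheses equals
$\rho^{N-2}\sigma bW$. It is nonnegative by \eqref{tb} and Lemma
\ref{excess}.
\end{proof}

\begin{proof}[Proof of \eqref{sharp}]
Replace $G_1$ by $G_1+\varepsilon$, where $\varepsilon>0$. Then $G$ becomes
$G+\varepsilon$, and $J_+$ becomes all of $J$. We multiply \eqref{monoform} by
$q/\lambda$, integrate over $[\tilde\tau,\tau]\subset J$, use that $\Psi>0$ at
$\tilde\tau$, and let $\tilde\tau\downarrow\tau_0$. The result is
\begin{equation}\label{partial}
M(\tau)\leq\Psi\left(\rho(\tau),G(\tau)+\varepsilon,S(\tau)\right)
\qquad\text{for all }\tau\in J,\ \varepsilon>0.
\end{equation}
In particular $M$ is finite. Letting $\varepsilon\to0$ and using Lemma
\ref{mono} once more, we see that
\begin{equation}\label{D}
D:=\Psi(\rho,G,S)-M\quad\text{is nonnegative and nondecreasing on }J_+.
\end{equation}
By \eqref{end}, the inequality $D(R)\geq0$ is \eqref{sharp}.
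\end{proof}

\subsection{The case of equality}

We shall use the theorem of Brothers and Ziemer \cite{BZ} in the following
form. Let $1<p<\infty$, let $0\leq f\in W^{1,p}(\RR^N)$ have compact support,
and let $f^*$ be its Schwarz rearrangement. If
$\|\nabla f\|_{L^p}\leq\|\nabla f^*\|_{L^p}$ and $\nabla f^*\neq0$ a.e.\ on
$\{0<f^*<\sup f^*\}$, then $f$ is a translate of $f^*$.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $q$ be subcritical and $D(R)=0$. By \eqref{D}, $D\equiv0$ on $J_+$. Hence,
a.e.\ in $J_+$, both terms in the middle of \eqref{monoform} vanish, equality
holds throughout \eqref{young}, and equality holds in \eqref{iso} wherever
$t>0$. From \eqref{young}, Lemma \ref{excess} and \eqref{tb} we obtain
\begin{equation}\label{eqs}
G'=\widehat\sigma I'=\widehat\sigma^{p'}\rho^{N-1}\rho',\qquad T\rho'=0
\qquad\text{a.e. in }J_+.
\end{equation}

\emph{Step 1} (The distribution of $|u|$). Let
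$\tau_2:=\min\{\tau:\rho(\tau)=R\}$. If $\tau_2\leq\tau_1$, then
$\tau_1>\tau_0$, so $G(\tau_1)=0$, while $G'=0$ on $J_+$ by \eqref{eqs}. This
contradicts $G(R)>0$. Hence $\tau_1<\tau_2$. The function $\rho$ is
nonconstant in every left neighborhood of $\tau_2$, and $T$ is nonnegative and
nondecreasing. Thus \eqref{eqs} forces $T=0$ on $(\tau_1,\tau_2)$. On this
interval $t=b>0$, $\widehat\sigma=\sigma$ and $h(t)|t'|=d(t)|t'|=0$, so that
$I'=\rho^{N-1}|t'|$. Now \eqref{eqs} reads
\[
G'=\rho^{N-1}\sigma^{p'}\rho',\qquad b'=-\sigma^{p'-1}\rho'.
\]
By \eqref{drho}, the velocity of the curve $(\rho,G,S)$ is then $(\rho',0,0)$
in the coordinates $(\rho,a,k)$. Therefore $a$ and $k$ are constant on
$(\tau_1,\tau_2]$.

On $[\tau_2,R]$ the functions $\rho$, $G$ and $M$ are constant, and so is $S$,
because $D=0$ and $\Psi_S>0$. Hence $a,k$ are the parameters of the profile
$v$ in the statement. As $\tau\downarrow\tau_1$, either $\rho\to0$ or
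$G\to0$. By \eqref{GSM}, the second alternative also implies $\rho\to0$. We
conclude that $t=v(\rho)$ for all $\rho\in(0,R)$, that is, $|u|$ and $v$ are
equimeasurable.

\emph{Step 2} (Symmetry). By Step 1, $h(y)=d(y)=0$ for a.e.\
$y\in(v(R),v(0))$. For a.e.\ such $y$, the set $E_y$ is a ball up to a null
set, and $P(E_y)=P(E_y;\Omega)$. These balls are nested and their radii are at
most $R$. Let $f:=(|u|-v(R))_+$, extended by zero outside $\Omega$. Then $f$
is bounded and vanishes a.e.\ outside a ball. By the coarea formula,
$f\in BV(\RR^N)$ and $|Df|(\RR^N)=|Df|(\Omega)$. Hence $f\in W^{1,p}(\RR^N)$.
Moreover, $f^*=(v-v(R))\chi_B$ and
\[
\|\nabla f\|_{L^p}^p\leq\alpha G_1=\|\nabla f^*\|_{L^p}^p.
\]
Since $v'<0$ on $(0,R)$, we get $f=f^*(\cdot-x_0)$ for some $x_0$. Finally,
$\{f>0\}\subset\Omega$ and $|\{f>0\}|=|\Omega|$, which gives the assertion.
\end{proof}

\section{Best constants and stability}\label{best}

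The two terms in the middle of \eqref{monoform} control, respectively, the
asymmetry of the low level sets and the volume of the set on which $u$ is
small. Together they control the asymmetry of $\Omega$.

\begin{theorem}\label{stab}
Assume (H), let $q$ be subcritical, and let $K\subset(0,\infty)^2$ be compact.
There is $c=c(N,p,q,\Theta,R,K)>0$ such that, if $(G_1,S_1)\in K$ and
$u\in\mathcal W_\Theta(\Omega)$ satisfies \eqref{constraints}, then
\[
\int_\Omega|u|^qdx\leq\alpha\Psi(R,G_1,S_1)-c\,\mathcal A(\Omega)^2.
\]
\end{theorem}

\begin{proof}
All constants below depend only on $N,p,q,\Theta,R,K$. Put $\delta:=D(R)$. We
must show that $\mathcal A(\Omega)^2\leq C\delta$. Since $\mathcal A\leq2$, we
may assume that $\delta$ is smaller than any given positive constant.

\emph{Step 1} (The final part of the curve). The function $\Psi$ is
nondecreasing in $\rho$ and strictly increasing in $G$ and $S$. By compactness
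there is $\eta\in(0,R/2)$ such that, for all $(G_1,S_1)\in K$,
\begin{equation}\label{eta}
\max\left\{\Psi\left(R,\tfrac12G_1,S_1+R^{N-1}\Theta(\eta)\right),\
\Psi\left(R,G_1,\tfrac12S_1\right)\right\}
<\Psi(R,G_1,S_1)-\eta-\eta^qR^N.
\end{equation}
Let $\delta\leq\eta$ and $\tau\in[R-\eta,R]$. Since $(R-\rho)+t=R-\tau$, we
have $\rho\geq R/2$ and $t\leq\eta$. Consequently $G\leq G_1$,
$S\leq S_1+R^{N-1}\Theta(\eta)$, and $M(\tau)\geq M(R)-\eta^qR^N$ is at least
the right-hand side of \eqref{eta}. Comparing with \eqref{partial}, we find
first that $G\geq G_1/2$ and then that $S\geq S_1/2$. Thus, for
$\tau\in[R-\eta,R]$, the point $(\rho,G,S)$ stays in a fixed compact subset of
$(0,\infty)^3$. On that set $b,\sigma,\lambda,\Theta'(b)$ and $w(\xi)$ are
bounded above and below by positive constants.

\emph{Step 2} (Choice of a level). Fix a constant $\eta_1\in(0,\eta]$ with
$2\eta_1\leq b$ on the compact set of Step 1. By Lemma \ref{excess}, $W$ is
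bounded below by a positive constant on $[R-\eta_1,R]$. Let $(\rho_1,t_1)$ be
the point of the graph with $\tau=R-\eta_1$. Integrating \eqref{monoform} and
using $D(R-\eta_1)\geq0$, we obtain
\[
R-\rho_1+\int_0^{t_1}\Theta'(y)\,d(y)\,dy\leq C\delta.
\]
Since $t_1=\eta_1-(R-\rho_1)$, we have $t_1\geq\eta_1/2$ for small $\delta$.
Hence there is a level $y\in(0,\eta_1/2)$ with $d(y)\leq C\delta$. Moreover,
$|E_y|\geq|\{|u|\geq t_1\}|\geq\omega\rho_1^N$, so that
$|E_y|\geq2^{-N}|\Omega|$ and $|\Omega\setminus E_y|\leq C\delta$. Comparing
concentric balls and using \eqref{FMP}, we arrive at
\[
\mathcal A(\Omega)\leq\mathcal A(E_y)+2\frac{|\Omega\setminus E_y|}{|\Omega|}
\leq C\sqrt\delta.\qedhere
\]
\end{proof}

Next we compute the best constant. For $\xi\in(0,\xi_0)$, let $Q(\xi)$ be the
quotient in \eqref{Lambda} for the profile $U(\xi|x|/R)$ on $B$.

\begin{proposition}\label{constant}
Let $r\geq r_0$ and $\beta>0$. Then
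$\Lambda_\beta(\Omega)\geq\inf Q=\Lambda_\beta(B)$. If $q$ is subcritical, the
equation
\[
X(\xi_\beta)^{p-1}=\beta R^{p-1}P(B)^{p/r-1}
\]
has a unique solution, and $Q$ is strictly decreasing on $(0,\xi_\beta]$ and
strictly increasing on $[\xi_\beta,\xi_0)$. In particular,
$\Lambda_\beta(B)=Q(\xi_\beta)$.
\end{proposition}

\begin{proof}
Take $\Theta(t)=t^r$. If the numerator in \eqref{Lambda} is less than $1$, we
can choose $G_1,S_1>0$ such that \eqref{constraints} holds and
\begin{equation}\label{norm}
\alpha G_1+\beta(\alpha S_1)^{p/r}=1.
\end{equation}
Then \eqref{sharp} says that $\int_\Omega|u|^qdx\leq Q(\xi)^{-q/p}$ with
$\xi=\xi(R,G_1,S_1)$. By homogeneity, $\Lambda_\beta(\Omega)\geq\inf Q$. For
$\Omega=B$ the reverse inequality is trivial.

Now normalize the profiles by $b=1$. Then $S$ is fixed, $G=R^{N-p}g(\xi)$
increases with $\xi$, and
$Q=(\alpha G+\beta P(B)^{p/r})(\alpha M)^{-p/q}$. By \eqref{test} with
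$\varphi=v$, we have $\alpha\lambda M=\alpha G+P(B)\sigma$. Together with
\eqref{dPsi}, this gives
\[
\frac{d\log Q}{dG}=\frac{\alpha}{\alpha G+\beta P(B)^{p/r}}
-\frac{\alpha}{\alpha G+P(B)\sigma}.
\]
Since $\sigma=(X/R)^{p-1}$, the remaining assertions follow from Lemma
\ref{ode}(b).
\end{proof}

\begin{proof}[Proof of Theorem (B)]
The first assertion is in Proposition \ref{constant}. Let $q$ be subcritical,
and let $L\subset(0,\xi_0)$ be a compact interval with $\xi_\beta$ in its
interior. The pairs $(G_1,S_1)$ which satisfy \eqref{norm} and
$\xi(R,G_1,S_1)\in L$ form a compact set $K\subset(0,\infty)^2$. Let
$u,G_1,S_1,\xi$ be as in the previous proof. If $\xi\in L$, Theorem \ref{stab}
gives
\[
\int_\Omega|u|^qdx\leq\Lambda_\beta(B)^{-q/p}-c\,\mathcal A(\Omega)^2.
\]
If $\xi\notin L$, the same holds with a smaller $c$, because
$\inf_{\xi\notin L}Q(\xi)>Q(\xi_\beta)$ and $\mathcal A\leq2$. Taking the
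supremum over $u$, we get $\Lambda_\beta(\Omega)^{-q/p}\leq
\Lambda_\beta(B)^{-q/p}-c\,\mathcal A(\Omega)^2$. The stated estimate follows
from the convexity of $x\mapsto x^{-q/p}$.

To see that the exponent is optimal, let
$F_\varepsilon:=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)$,
and let $v$ be an optimal profile. The quotient of $v\circ F_\varepsilon^{-1}$
on the ellipsoid $F_\varepsilon B$ is a smooth even function of
$\varepsilon$, as is seen in polar coordinates. Hence
$\Lambda_\beta(F_\varepsilon B)\leq\Lambda_\beta(B)+C\varepsilon^2$, while
$\mathcal A(F_\varepsilon B)\geq c|\varepsilon|$ for small $\varepsilon$.
\end{proof}

Theorem \ref{main} applies in the same way to any functional which is
monotone in the three integrals. For $q=1$ we have $r_0=1$, and we obtain a
Saint-Venant inequality for every positive nondecreasing boundary flux
$\Theta'$.

\begin{corollary}
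For every convex boundary law $\Theta$, the energy
\[
\inf_{u\in\mathcal W_\Theta(\Omega)}\left(\frac1p\int_\Omega|\nabla u|^pdx
+\int_{\partial\Omega}\Theta(\overline u)\,d\HH-\int_\Omega u\,dx\right)
\in[-\infty,0]
\]
is smallest, among open sets of given measure, for the ball.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $q=1$, with $\alpha G_1$ and $\alpha S_1$
exceeding the two integrals in \eqref{constraints} by $\varepsilon$, and let
$\varepsilon\to0$.
\end{proof}

It remains to discuss the exponents. Both conditions in \eqref{range} are
necessary for any bound on $\|u\|_{L^q(\Omega)}$ in terms of $|\Omega|$, $K_1$
and $K_2$. For the first one, concentrate a test function at a point. For the
second one, let a ball of radius $\varepsilon$ be a component of $\Omega$, and
take $\varepsilon^{-(N-1)/r}$ times its characteristic function. The next
result shows that a further condition is needed. For $p=q=2$ and $r=1$, this
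symmetry breaking was found by Bucur, Buttazzo and Nitsch \cite{BBN}.

\begin{proposition}\label{fail}
Let $q>1$ be subcritical and put
\[
r_1:=1+\sup_{0<\xi<\xi_0}\frac{N-1-Y(\xi)}{X(\xi)}.
\]
Then $r_1>1$, and for $\Theta(t)=t^r$ with $1\leq r<r_1$ the inequality
\eqref{sharp} fails already for $\Omega=B$.
\end{proposition}

\begin{proof}
We have $r_1>1$ because $Y\to0$ as $\xi\to\xi_0$. For $r<r_1$, choose $\xi$
with $Y+(r-1)X<N-1$. Let $v(s):=U(\xi s/R)$ and $u_z(x):=v(|x+z|)$ for
$x\in B$ and small $z\in\RR^N$. If $\phi$ is a continuous radial function
which is smooth near $\partial B$, then its integrals over $z+B$ and over
$z+\partial B$ are smooth radial functions of $z$ near $0$. Their Laplacians
at $z=0$ are $\alpha R^{N-1}\phi'(R)$ and $\alpha R^{N-1}\Delta\phi(R)$,
respectively.

Let $\alpha G_z$, $\alpha S_z$ and $\alpha M_z$ be the gradient, boundary and
volume integrals of $u_z$. We apply the last observation to $|v'|^p$, $v^r$
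and $v^q$, and use \eqref{dPsi}, which does not depend on (H). This gives
\begin{align*}
\frac\lambda q\left(\Psi(R,G_z,S_z)-M_z\right)
&=\frac{R^{N-1}|z|^2}{2N}\left[\frac{(|v'|^p)'}p
+\frac{\sigma\,\Delta(v^r)}{r\,b^{r-1}}-\lambda v^{q-1}v'\right]_{s=R}+o(|z|^2)\\
&=\frac{R^{N-2}\sigma^{p'}|z|^2}{2N}\left(Y+(r-1)X-(N-1)\right)+o(|z|^2),
\end{align*}
since the terms containing $v''$ cancel. The last expression is negative for
small $z\neq0$.
\end{proof}

\section{Summary}\label{sum}

We have determined the optimal form of Maz'ya's inequality for $1<p<\infty$
and all admissible exponents with $r\geq r_0$, and hence whenever
$r\geq\min\{q,2-1/p\}$. The result holds on arbitrary open sets of finite
measure and for every boundary law satisfying (H). One monotonicity formula,
\eqref{monoform}, gives the inequality and, for subcritical $q$, its extremals
and its stability. The Bossel--Daners inequality and the comparison theorem of
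Maggi and Villani for sets of finite measure are particular cases.

One question is left open. For power laws and subcritical $q>1$, the
comparison with profiles holds for $r\geq r_0$ and fails for
$r<\max\{r_1,(N-1)q/N\}$. These two thresholds agree when
$(N-1)q/N\geq2-1/p$. For smaller $q$ we do not know the exact threshold, nor
the optimal domains below it.

\section{Appendix}

We first recall the construction of $U$. The integral form of \eqref{LE},
\[
U(\xi)=1-\int_0^\xi\left(s^{1-N}\int_0^sy^{N-1}U(y)^{q-1}dy\right)^{1/(p-1)}ds,
\]
defines a contraction on the continuous functions from a short interval
$[0,\varepsilon]$ into $[\frac12,1]$. The solution is continued, by the
regular first order system for $U$ and the increasing flux
$\xi^{N-1}|U'|^{p-1}$, as long as $U>0$. In particular $U\to0$ as
$\xi\to\xi_0$ if $\xi_0<\infty$. The integral form also shows that
\[
X(0+)=0,\qquad Y(0+)=N,\qquad g(0+)=0.
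\]

\begin{proof}[Proof of Lemma \ref{ode}]
A dot denotes $\xi\,d/d\xi$. By \eqref{LE}, the logarithmic derivatives of $U$
and of $\xi^{N-1}|U'|^{p-1}$ with respect to $\log\xi$ are $-X$ and $Y$. This
leads to the classical system
\begin{equation}\label{system}
\dot X=\frac{X}{p-1}\left(Y+(p-1)X-N+p\right),\qquad
\dot Y=Y\left(N-Y-(q-1)X\right).
\end{equation}

(a) The definition of $\kappa$ gives
\[
\gamma:=\kappa p'-(q-1)=\frac{\kappa(N-p)}{N(p-1)}=\frac{(q-1)(N-p)}{Np-N+p}.
\]
Hence $\gamma\leq1$, with strict inequality exactly when $q$ is subcritical.
In particular $\kappa p'\leq q$. Since $N-Y-(q-1)X=-Z+(\kappa-q+1)X$, we infer
from \eqref{system} that
\[
\dot Z=-YZ+X\left(\gamma(Y-N)+\kappa X\right)
=-(Y-\gamma X)Z+\kappa(1-\gamma)X^2.
\]
The function $m:=\xi^{N-1}|U'|^{p-1}U^\gamma$ satisfies
$\dot m=(Y-\gamma X)m$, and $mZ\to0$ as $\xi\to0$. Therefore
\[
m(\xi)Z(\xi)=\kappa(1-\gamma)\int_0^\xi m(s)X(s)^2\,\frac{ds}s.
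\]
Thus $Z>0$ if $q>1$ is subcritical, and $Z\equiv0$ if $q=1$ or $\gamma=1$. For
$q=1$ we have $\kappa=0$, so $Y\equiv N$.

(b) If $p\geq N$, then \eqref{system} gives $\dot X>X^2$. If $p<N$, then
\[
Y+(p-1)X-N+p=\frac pNY+\frac{N-p}NZ+(p-1)(1-\gamma)X,
\]
and so $\dot X>(1-\gamma)X^2\geq0$. For subcritical $q$ we thus have
$\dot X\geq cX^2$ with $c>0$, which forces $\xi_0<\infty$. As $\xi\to\xi_0$,
the function $U$ tends to $0$ while $|U'|$ has a positive limit. This gives
the stated limits of $X$ and $Y$.

(c) Differentiating $g$ twice, we find
\[
\dot g=X^p+(pX-N+p)g,\qquad
\ddot g=p\dot X\left(X^{p-1}+g\right)+(pX-N+p)\dot g.
\]
Since $\dot X>0$, the second identity shows that once $\dot g$ is positive it
remains so. Since $g>0$ and $g(0+)=0$, there are arbitrarily small $\xi$ with
$\dot g>0$. Hence $\dot g>0$ on $(0,\xi_0)$.

It remains to show that $g\to\infty$ as $\xi\to\xi_0$. For subcritical $q$
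this follows from $\xi_0<\infty$ and $U\to0$. If $\gamma=1$, then $p<N$ and
$Z\equiv0$, so that $\dot X=p'X(1-\kappa X/N)$. Thus $X$ is bounded, $U$ has
no zero, and $X$ increases to $N/\kappa=(N-p)/(p-1)$ as $\xi\to\infty$. For
large $\xi$ we then have $pX>N-p$, and $\dot g\geq X^p$ is bounded away from
zero. This completes the proof.
\end{proof}

\end{document}
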